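# One Randomizing Device Gives All Games Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Pedersen and Stinchcombe show that every game with bounded utilities has a finitely additive equilibrium. Their joint distribution of play is chosen separately for each game, and it is tested only against deviations to a fixed action. We remove both limitations. For each infinite cardinal $\kappa$ there is a single finitely additive device, a limit of independent and identically distributed finite lotteries over $\kappa$ private signals, under which every bounded game with at most $\kappa$ players and $\kappa$ actions per player has a Nash equilibrium in signal-contingent strategies. No deviation is profitable, even if the deviator may discard signals and draw again. The number of signals is optimal, and existence fails if a deviator may act on two draws at once. For Borel games, one device on the unit interval gives existence and retains every classical equilibrium.

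*Keywords:* infinite games; finitely additive probability; equilibrium existence; randomizing devices; dominance.

## 1. Introduction

Nash's theorem rests on a rule that is fixed before any utilities are known. The rule turns the players' private randomizations into a distribution over outcomes. Under it, every finite game has a profile from which no change of strategy is profitable.

Khan, Pedersen and Stinchcombe (2026), henceforth KPS, prove an existence theorem with no restriction on players or actions. Every game with bounded utilities has a finitely additive distribution over action profiles that is a product on rectangles and that no player can improve upon by switching to a fixed action. Two features of the finite theory are missing. First, there is no fixed rule: the joint distribution is selected together with the equilibrium. Second, fixed actions no longer exhaust the relevant deviations. A player may be unable to gain by naming any particular integer, and yet gain by adding one to the integer she was about to name. A KPS equilibrium can even be concentrated on actions that are all dominated by a margin of one (§4.3).

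We restore both features. Following Aumann (1964), we treat a mixed strategy as a function of a private signal. A *device* is a finitely additive distribution of signals that is a limit of independent, identical, finite lotteries. Once a device is fixed, every strategy profile in every bounded game has a definite payoff.

**Theorem 1.** For each infinite cardinal $\kappa$, one device with $\kappa$ signals gives an equilibrium to every bounded game with at most $\kappa$ players and $\kappa$ actions per player.

The equilibria withstand every alternative strategy. They also withstand a deviator who discards signals until she sees one she likes, so that no set of signals is luckier than another. They give probability zero to each weakly dominated action, and to each set of actions dominated by a common positive margin. The KPS existence theorem is the special case that keeps only the distribution of play and the constant deviations.

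**Theorem 2.** Fewer signals do not suffice, a deviator cannot be allowed to act on two signals at once, and boundedness cannot be dropped. With infinitely many players, strategies cannot be replaced by their distributions.

One would also like the new theory to keep the equilibria that the countably additive theory already provides.

**Theorem 3.** One device on $[0,1]$ gives an equilibrium in Borel strategies to every bounded Borel game with finitely many players. Under it, every countably additive equilibrium remains an equilibrium.

Section 2 reviews earlier work. Section 3 gives the framework and the first two theorems. Section 4 treats examples, and shows that the Sion–Wolfe game has the single value $2/5$. Section 5 treats Borel games, and Section 6 lists what remains open. Proofs not given in the text are in the appendix.

## 2. Antecedent Literature

### 2.1. Finitely Additive Mixed Strategies

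The distributions of finitely additive strategies do not determine expected payoffs, because Fubini's theorem fails. One response is to restrict utilities until the difficulty disappears (Marinacci, 1997; Harris, Stinchcombe and Zame, 2005). A second is to fix an order of integration, or an average of orders. This gives existence for zero-sum games (Heath and Sudderth, 1972) and for games with a group structure (Capraro and Scarsini, 2013). A third is to change the equilibrium condition (Flesch, Vermeulen and Zseleva, 2021; Milchtaich, 2023).

The closest work is that of Stinchcombe (2005) and KPS, who take limits of equilibria of finite subgames. We keep their integral, their topology and their use of nets. Our approximating lotteries, however, need not be equilibria of finite subgames, and one net serves all games.

### 2.2. Dominance

Whitmeyer (2026) shows that, with finitely many players, limits of equilibria of finite subgames give probability zero to each strictly dominated action. He also shows that no equilibrium concept with universal existence can always give probability zero to the set of all such actions. Our equilibria have the first property for weak dominance and any number of players. They also ignore every set of actions dominated by a common margin. By his second result, the margin cannot be dispensed with.

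### 2.3. Signals and Contingent Deviations

Deviations that depend on a private signal come from correlated equilibrium (Aumann, 1974). Hart and Schmeidler (1989) study them in infinite games and allow finite additivity, but their distribution is correlated and depends on the game.

Our proof borrows several ideas. Balancing a lottery against a weighted sum of deviations is due to Hart and Schmeidler. Taking the weights to be positive parts of gains is the regret matching of Hart and Mas-Colell (2000). Zhang, Anagnostides, Farina and Sandholm (2024) use approximate fixed points in distribution when exact ones are out of reach. The passage from weak to norm approximation is Day's (1957), and the signal space is the independent family of Hausdorff (1936) and Engelking and Karłowicz (1965). The additional difficulty here is that redrawing is a nonlinear operation, and it must be deterred in many games by the same lottery.

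## 3. Equilibria and their Properties

### 3.1. Games with Bounded Utilities

A *game with bounded utilities* is a family $\Gamma=(A_i,u_i)_i$, indexed by a nonempty set of players, where each $A_i$ is nonempty and each $u_i$ is a bounded real function on $A=\prod_iA_i$. The profile $a\backslash b$ is $a$ with player $i$'s action replaced by $b\in A_i$. For a finitely supported lottery $q$ on $A_i$, put $u_i(a\backslash q)=\sum_bq(b)u_i(a\backslash b)$. An action $b$ is *weakly dominated* if some such $q$ satisfies $u_i(a\backslash q)\ge u_i(a\backslash b)$ for all $a$, with strict inequality for some $a$.

We write $\Delta(S)$ for the finitely additive probabilities defined on all subsets of $S$. A net in $\Delta(S)$ converges if the integrals of all bounded functions converge, and $\Delta(S)$ is compact in this topology.

An *independent extension* of $(\mu_i)_i\in\prod_i\Delta(A_i)$ is a $\mu\in\Delta(A)$ that agrees with the product of the $\mu_i$ on rectangles restricting finitely many coordinates. It is a *KPS equilibrium* if $\int u_i(a)\,d\mu\ge\int u_i(a\backslash b)\,d\mu$ for all $i$ and all $b\in A_i$.

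### 3.2. Devices

Let $I$ be a set of seats, $\Omega$ a set of signals, and $\omega^\circ\in\Omega$ a default signal. For a finite $J\subset I$ and a finitely supported probability $\sigma$ on $\Omega$, define $P_{\sigma,J}\in\Delta(\Omega^I)$ as follows: the seats in $J$ receive independent draws from $\sigma$, and the others receive $\omega^\circ$.

**Definition 3.1.** A *device* is a limit $P\in\Delta(\Omega^I)$ of a net $P_{\sigma^\alpha,J^\alpha}$ in which each seat eventually belongs to $J^\alpha$.

Two properties pass to the limit. Each signal $\omega_i$ is independent of the whole profile $\omega_{-i}$, and $P$ is invariant under permutations of finitely many seats.

The players occupy distinct seats, and some seats may be empty. A *strategy* for $i$ is any function $s_i:\Omega\to A_i$. With $s(\omega)=(s_j(\omega_j))_j$, her payoff is

$$U_i(s)=\int u_i(s(\omega))\,dP(\omega).$$

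A *deviation* for $i$ is a kernel $k$ that assigns to each signal a finitely supported nonnegative measure on $A_i$ of mass at most one. On seeing $\omega_i$, she plays $b$ with probability $k(\omega_i,b)$. With the remaining probability she discards the signal and draws another. Put

$$z(k)=\int\sum_bk(\omega_i,b)\,dP,\qquad V_i(k,s)=\int\sum_bk(\omega_i,b)\,u_i(s(\omega)\backslash b)\,dP.$$

When $z(k)>0$, the payoff to this procedure is $V_i(k,s)/z(k)$.

**Definition 3.2.** A profile $s$ is an *equilibrium under $P$* if, for every player $i$ and every deviation $k$,

$$V_i(k,s)\le z(k)\,U_i(s).\tag{1}$$

Taking $k(\omega_i)$ to be the point mass on $s_i'(\omega_i)$ shows that $s$ is a Nash equilibrium, in the ordinary sense, of the game with strategy sets $A_i^\Omega$ and payoffs $U_i$.

### 3.3. Equilibrium Existence

**Theorem 1.** *Let $\kappa$ be an infinite cardinal. There is a device with $|I|=|\Omega|=\kappa$ under which every game with bounded utilities, at most $\kappa$ players and at most $\kappa$ actions per player has an equilibrium. The equilibrium can be chosen to give probability zero to each weakly dominated action.*

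We call such a device *$\kappa$-universal*. With $\kappa=\aleph_0$, a single probability on $\mathbb N^{\mathbb N}$ serves all bounded games with countably many players and actions.

The proof fixes the equilibrium strategies first and constructs the device afterwards. A *role* is a player in a game. Each role $r$ is given a strategy $f_r$, in such a way that any finitely many roles can be sent to any prescribed actions by a suitable signal. We then need one lottery over signals that nearly deters finitely many deviations in finitely many roles. Compactness does the rest.

The next lemma supplies the lottery. It holds in two settings. In the *discrete* setting, spaces are arbitrary sets and measures are finitely supported. In the *Borel* setting, spaces are standard Borel, measures are countably additive, and functions and kernels are Borel. In both, $M(S)$ is the space of finite signed measures on $S$ with the variation norm, and $C(S)$ is its set of probabilities. We write $f\sigma$ and $k\sigma$ for the images of $\sigma$ under a function and a kernel, and $\langle h,q\rangle=\int h\,dq$.

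**Lemma 3.1.** *Let $R$ be finite. For each $r\in R$, let $f_r:\Omega\to X_r$ be a function, and let $K_r$ be a finite set of kernels from $\Omega$ to $X_r$ of mass at most one. For $\sigma\in C(\Omega)$, let $h_r^\sigma:X_r\to[-1,1]$ be a function. Suppose that*

1. *every element of $\prod_rC(X_r)$ equals $(f_r\sigma)_r$ for some $\sigma\in C(\Omega)$; and*
2. *each map $\sigma\mapsto h_r^\sigma$ is continuous from the variation norm to the sup norm.*

*Put $z_k(\sigma)=(k\sigma)(X_r)$ for $k\in K_r$. Then for each $\epsilon>0$ there is a $\sigma\in C(\Omega)$ such that*

$$g_k(\sigma):=\langle h_r^\sigma,k\sigma\rangle-z_k(\sigma)\langle h_r^\sigma,f_r\sigma\rangle\le\epsilon\qquad\text{for all }r\in R,\ k\in K_r.$$

In outline, we seek a lottery under which each role's distribution of actions is close to a weighted average of the distributions produced by its profitable deviations. Such an average cannot be much more profitable than the distribution it approximates, so all gains must be small. The main work is to obtain the approximation in variation norm, since the $h_r^\sigma$ have no continuity in the weak$^*$ topology.

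### 3.4. Properties of the Equilibria

**Corollary 1.1.** *Let $s$ be an equilibrium under a device, and let $\mu\in\Delta(A)$ be the distribution of $s(\omega)$, with marginals $\mu_i$.*

*(a) $\mu$ is a KPS equilibrium. Moreover, $\int u_i(a\backslash\varphi(a_i))\,d\mu\le\int u_i\,d\mu$ for every function $\varphi:A_i\to A_i$.*

*(b) For every $B\subset A_i$, $\int_{\{a_i\in B\}}u_i\,d\mu=\mu_i(B)\int u_i\,d\mu$.*

*(c) Let $B\subset A_i$, $\epsilon>0$ and $\mu(N)=0$. Suppose each $b\in B$ has a finitely supported lottery $q_b$ with $u_i(a\backslash q_b)\ge u_i(a)+\epsilon$ for all $a\notin N$ with $a_i=b$. Then $\mu_i(B)=0$.*

*Proof.* Independence is inherited from the signals. For (a), apply (1) to the strategy $\varphi\circ s_i$. For (b), let $i$ follow $s_i$ when it lands in $B$ and redraw otherwise. This gives the inequality $\le$ for $B$, and likewise for its complement. The two inequalities sum to an equality, so both are equalities. For (c), replacing each $b\in B$ by $q_b$ gains at least $\epsilon\mu_i(B)$. ∎

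Since $\kappa$ is arbitrary, part (a) contains the KPS existence theorem. It also shows that $\mu$ is a correlated equilibrium, as every Nash equilibrium of a finite game is. Part (b) is the indifference principle. The null set in part (c) allows the elimination to be iterated any finite number of times.

These properties also give immunity to all finitely additive mixed strategies.

**Corollary 1.2.** *Every game with bounded utilities and finitely many players has a map $\Pi:\prod_i\Delta(A_i)\to\Delta(A)$ and a profile $(\mu_i)_i$ such that*

- *$\Pi$ is affine in each coordinate, and $\Pi(\nu)$ is an independent extension of $\nu$; and*
- *$\int u_i\,d\Pi(\nu_i,\mu_{-i})\le\int u_i\,d\Pi(\mu_i,\mu_{-i})$ for all $i$ and all $\nu_i\in\Delta(A_i)$.*

Unlike the device, this map $\Pi$ depends on the game.

### 3.5. Limits to Existence

Wald's (1945) game is the zero-sum game with $A_1=A_2=\mathbb N=\{1,2,\dots\}$ and $u_1(a)=\operatorname{sgn}(a_1-a_2)$.

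**Theorem 2.**

*(a) If $\kappa$ is infinite and $|\Omega|<\kappa$, there is a bounded two-person zero-sum game with at most $\kappa$ actions per player that has no Nash equilibrium in strategies $\Omega\to A_i$ under any $P\in\Delta(\Omega^2)$.*

*(b) Under any device with at least three seats, and at any strategy profile in Wald's game, some player can gain at least $1/3$ by acting on both her own signal and that of an empty seat.*

*(c) In the one-player game on $\mathbb N$ with $u(n)=n$, every strategy is improved by exactly one, at every signal, by another strategy.*

*(d) Let the player set be $\mathbb N$ and let $A_i=\{0,1\}$. Suppose that to each $p\in[0,1]^{\mathbb N}$ we assign a $\mu^p\in\Delta(A)$ under which each $a_i$ has mean $p_i$ and is independent of $a_{-i}$. Then there is a game with bounded utilities for which no $\mu^p$ is a KPS equilibrium.*

Part (a) shows that Theorem 1 uses the fewest signals possible, and that no device serves all cardinals at once. Part (b) shows that a deviator who may examine any number of signals cannot also be allowed to recall two. Part (d) shows that, at the generality of KPS, a rule fixed in advance must use more than the players' distributions over actions.

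## 4. Two-Person Games on the Line

### 4.1. Zero-Sum Games Have One Value

KPS find that every number in $[-1,1]$ is an equilibrium payoff in Wald's game. A fixed device removes this indeterminacy.

**Lemma 4.1.** *Under a given device, all equilibria of a bounded two-person zero-sum game have the same payoff. If $A_1=A_2$ and $u_1(x,y)=-u_1(y,x)$, that payoff is zero.*

*Proof.* For equilibria $s$ and $s'$, we have $U_1(s)\ge U_1(s_1',s_2)\ge U_1(s')$, and the roles of $s$ and $s'$ can be reversed. In the symmetric case, a player who copies her opponent's strategy gets zero, because the two signals are exchangeable. ∎

### 4.2. The Sion and Wolfe Game

Sion and Wolfe (1957) consider the zero-sum game on $[0,1]^2$ in which $u_1(x,y)$ is $-1$ if $x<y<x+\frac12$, is $0$ if $y\in\{x,x+\frac12\}$, and is $1$ otherwise. It has no value in countably additive strategies. KPS obtain both $2/5$ and $1/3$, depending on the finite approximation. Aspect and Ewerhart (2026) also find that the limiting value depends on the grid.

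**Lemma 4.2.** *If $\kappa\ge2^{\aleph_0}$, then under every $\kappa$-universal device, every equilibrium of the Sion–Wolfe game pays player 1 exactly $2/5$.*

The proof uses the weights $(\frac15,\frac15,\frac35)$ from the symmetric case in KPS. Their action just below $\frac12$ is replaced by an equilibrium strategy of the larger-number game on $(0,\frac12)$.

### 4.3. KPS Equilibria in Uniformly Dominated Actions

Let $A_1=\mathbb N\times\{0,1\}$ and $A_2=\mathbb N$, with

$$u_1((n,x),m)=4\cdot 1_{\{n\ge m\}}+x,\qquad u_2((n,x),m)=-1/m.$$

Each action $(n,0)$ is dominated by $(n,1)$ with margin one.

Consider the finite subgame in which player 2 has the actions $m\le t$, and player 1 has $(t,0)$ and all $(n,x)$ with $n<t$. It is dominance solvable, with solution $((t,0),t)$. These subgames exhaust the game, and every accumulation point of their solutions is a KPS equilibrium with $x=0$ almost surely. By Corollary 1.1(c), every equilibrium under a device has $x=1$ almost surely.

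## 5. Countably Additive Equilibria

A *Borel device* is a finitely additive probability on the Borel sets of $[0,1]^{\mathbb N}$ that is the setwise limit of a net of products $(\sigma^\alpha)^{\mathbb N}$, where each $\sigma^\alpha$ is a countably additive Borel probability on $[0,1]$. Strategies are now Borel functions of the signal. Deviations are Borel kernels whose values are countably additive measures of mass at most one. Equilibrium is defined by (1), with integrals in place of sums.

**Theorem 3.** *There is a Borel device with the following two properties, for every game with finitely many players, standard Borel action spaces and bounded Borel utilities.*

*(a) The game has an equilibrium under the device.*

*(b) For every countably additive mixed equilibrium $(q_i)_i$ of the game, there is an equilibrium under the device whose distribution of play is $\bigotimes_iq_i$.*

No compactness or continuity is assumed. The theorem covers auctions, price competition and games of timing with bounded Borel payoffs, each with its own tie-breaking rule left unchanged.

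## 6. Summary and Future Directions

Finite additivity yields more than an equilibrium distribution for each game. It yields one way of randomizing, fixed before the utilities are known, under which all bounded games up to a given size have Nash equilibria. The device is obtained by compactness, and we claim neither that it is unique nor that it can be written down.

Two questions are not settled here. Theorem 2(d) uses infinitely many players. For finitely many players and arbitrary action sets, we do not know whether the map $\Pi$ of Corollary 1.2 can be chosen independently of the utilities. Theorem 2(b) uses the symmetry of the device. We do not know whether independent signals with different distributions could deter deviators who recall several draws.

## Appendix. Proofs Omitted from the Text

We use the theorem of Fan (1952) and Glicksberg (1952): a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point.

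### Proof of Lemma 3.1

Let $K$ be the disjoint union of the $K_r$. Put $C=C(\Omega)$, $W=[0,2]^K$ and $\delta=\epsilon^2/2$. Note that $|g_k|\le2$ and that $g_k$ is norm continuous on $C$. For $(w,y)\in W\times[0,1]^K$, define a bounded linear operator from $M(\Omega)$ to $\prod_rM(X_r)\times\mathbb R^K$ by

$$T_{w,y}\sigma=\Big(\Big(\sum_{k\in K_r}w_k(k\sigma-y_kf_r\sigma)\Big)_{r\in R},\ \big(z_k(\sigma)-y_k\sigma(\Omega)\big)_{k\in K}\Big).$$

The range is normed by the sum of the norms of the components. The map $(w,y)\mapsto T_{w,y}$ is continuous in operator norm, so the set

$$Z=\Big\{(w,y):\inf_{\sigma\in C}\|T_{w,y}\sigma\|=0\Big\}$$

is compact.

*Step 1: a continuous selection.* Cover $Z$ by finitely many relatively open sets $O_j=\{(w,y):\|T_{w,y}\sigma_j\|<\delta\}$, with $\sigma_j\in C$. Let $O_0$ be the complement of $Z$, and let $\sigma_0\in C$ be arbitrary. Take a continuous partition of unity $(\psi_j)$ on $W\times[0,1]^K$ subordinate to these sets, and put $\tau=\sum_j\psi_j\sigma_j$. Then $\tau:W\times[0,1]^K\to C$ is norm continuous. By convexity of the norm,

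$$\|T_{w,y}\tau(w,y)\|<\delta\qquad\text{for all }(w,y)\in Z.\tag{2}$$

*Step 2: a fixed point.* Let $\overline C$ be the weak$^*$ closure of $C$ in the bidual $M(\Omega)^{**}$. It is compact and convex. Extend $k$, $f_r$, $z_k$ and $T_{w,y}$ to the bidual by taking double adjoints, which are weak$^*$ continuous. Write $z(m)=(z_k(m))_{k\in K}\in[0,1]^K$. For $(w,m)\in W\times\overline C$, put

$$\Phi(w,m)=\Big\{m'\in\overline C:\ \sum_{k\in K_r}w_k\big(km-z_k(m)f_rm'\big)=0\ \text{ for all }r\Big\}.$$

The sums are jointly weak$^*$ continuous in $(w,m,m')$ and affine in $m'$. Hence $\Phi$ has closed graph and convex values.

To see that the values are nonempty, first let $m\in C$ and put $t_r=\sum_{k\in K_r}w_kz_k(m)$. If $t_r>0$, let $q_r=t_r^{-1}\sum_{k\in K_r}w_k\,km\in C(X_r)$. If $t_r=0$, then $\sum_{k\in K_r}w_k\,km=0$, and we let $q_r\in C(X_r)$ be arbitrary. Hypothesis 1 gives an $m'\in C$ with $f_rm'=q_r$ for all $r$, and this $m'$ lies in $\Phi(w,m)$. The case $m\in\overline C$ follows from the density of $C$, the compactness of $\overline C$ and the closed graph.

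Now apply the Fan–Glicksberg theorem on $W\times\overline C$ to

$$(w,m)\mapsto\Big\{\big(\max\{g_k(\tau(w,z(m))),0\}\big)_{k\in K}\Big\}\times\Phi(w,m).$$

Let $(w,m)$ be a fixed point, and put $y=z(m)$ and $\sigma=\tau(w,y)$.

*Step 3: small gains.* Since $m\in\Phi(w,m)$ and $y=z(m)$, we have $T_{w,y}m=0$. Take a net $\sigma^\beta\in C$ converging weak$^*$ to $m$. Then $T_{w,y}\sigma^\beta\to0$ weakly. The set $T_{w,y}C$ is convex, so by Mazur's theorem its norm closure contains $0$. Thus $(w,y)\in Z$, and (2) applies to $\sigma$.

Since $w_k=\max\{g_k(\sigma),0\}$,

$$\begin{aligned}\sum_kw_k^2=\sum_kw_kg_k(\sigma)&=\sum_r\Big\langle h_r^\sigma,\sum_{k\in K_r}w_k(k\sigma-y_kf_r\sigma)\Big\rangle+\sum_r\sum_{k\in K_r}w_k\big(y_k-z_k(\sigma)\big)\langle h_r^\sigma,f_r\sigma\rangle\\&\le2\|T_{w,y}\sigma\|<\epsilon^2.\end{aligned}$$

Hence $g_k(\sigma)\le w_k<\epsilon$ for every $k$. ∎

### Proof of Theorem 1

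*Step 1: there are few games.* Fix sets $I$ and $X$ of cardinality $\kappa$, and a point $o\in X$. Fill empty seats with players who have one action, relabel the actions, and rescale each utility. It then suffices to treat games with player set $I$, $o\in A_i\subset X$ and $|u_i|\le1$.

Let $D_i$ be the set of weakly dominated actions of $i$. Let $A^\circ$ be the set of profiles equal to $o$ in all but finitely many coordinates, so that $|A^\circ|\le\kappa$. Call two games *equivalent* if they have the same sets $A_i$ and $D_i$, and the same utilities on $A^\circ$. There are at most $2^\kappa$ equivalence classes. Let $\mathcal G$ contain one game from each class. A role is a pair $r=(\Gamma,i)\in\mathcal G\times I$, and $A_r$ denotes the action set of $i$ in $\Gamma$.

*Step 2: signals and strategies.* Assign distinct subsets $c(r)\subset X$ to the roles. Let $\Omega$ be the set of pairs $(F,g)$, where $F\subset X$ is finite and $g$ maps the subsets of $F$ into $X$. Then $|\Omega|=\kappa$. Define $f_r(F,g)$ to be $g(c(r)\cap F)$ if this point lies in $A_r$, and $o$ otherwise. Let $\omega^\circ$ be the pair with $F=\emptyset$ and $g(\emptyset)=o$, so that $f_r(\omega^\circ)=o$ for every $r$.

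Given finitely many distinct roles, some finite $F$ makes the sets $c(r)\cap F$ distinct. Therefore:

$(*)$ For any finite set $R$ of roles, $(f_r)_{r\in R}$ maps $\Omega$ onto $\prod_{r\in R}A_r$.

For $\Gamma\in\mathcal G$, define the profile $s^\Gamma$ by $s_i^\Gamma=f_{(\Gamma,i)}$.

*Step 3: dominated actions.* Let $E\subset D_i$ be finite. We claim that each $b\in E$ has a finitely supported lottery $q_b$ with $q_b(E)=0$ and $u_i(a\backslash q_b)\ge u_i(a\backslash b)$ for all $a$.

For each $e\in E$, choose a dominating lottery $p_e$ and a profile $a^e$ at which the domination is strict. Let $S$ be the union of $E$ and the supports of the $p_e$. The lotteries on $S$ that do at least as well as $b$ against every profile form a nonempty compact set. Let $q_b$ maximize $\sum_{e\in E}u_i(a^e\backslash q)$ over that set. If $q_b(e)>0$ for some $e\in E$, then redistributing that mass according to $p_e$ stays in the set and raises the objective. This proves the claim.

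*Step 4: finite approximations.* An index $\alpha=(G,J,Y,K,n)$ consists of nonempty finite sets $G\subset\mathcal G$ and $J\subset I$, a finite set $Y\subset X$, a finite set $K$ of kernels from $\Omega$ to $X$ with finitely supported values of mass at most one, and an integer $n\ge1$. Direct the indices by inclusion in the first four coordinates and by size in the last.

Fix $\alpha$ and put $R=G\times J$. For $r=(\Gamma,i)\in R$, let $E_r=Y\cap D_i$ and $X_r=A_r\setminus E_r$, which is nonempty by Step 3. Let

$$\Omega_\alpha=\{\omega\in\Omega:f_r(\omega)\in X_r\text{ for all }r\in R\}.$$

By $(*)$, we can select a signal in $\Omega_\alpha$ for each point of $\prod_rX_r$. Pushing product lotteries forward by this selection verifies hypothesis 1 of Lemma 3.1 on $\Omega_\alpha$.

For $\sigma\in C(\Omega_\alpha)$ and $b\in A_r$, put

$$h_r^\sigma(b)=\int u_i(s^\Gamma(\omega)\backslash b)\,dP_{\sigma,J}(\omega).$$

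Hypothesis 2 holds because $\|P_{\sigma,J}-P_{\sigma',J}\|\le|J|\,\|\sigma-\sigma'\|$.

For each $k\in K$ whose values are supported in $A_r$, form $\tilde k$ by redistributing the mass on each $b\in E_r$ according to the lottery $q_b$ of Step 3. Then $\tilde k$ takes its values on $X_r$, has the same mass as $k$, and satisfies $\langle h_r^\sigma,k\sigma\rangle\le\langle h_r^\sigma,\tilde k\sigma\rangle$. Let $K_r$ consist of these kernels $\tilde k$. Apply Lemma 3.1 in the discrete setting with $\epsilon=1/n$, and call the resulting lottery $\sigma^\alpha$.

Write $P^\alpha=P_{\sigma^\alpha,J}$, and mark quantities computed under $P^\alpha$ with a superscript. Under $P^\alpha$, the signal of a player $i\in J$ has distribution $\sigma^\alpha$ and is independent of the others. Hence, with $\sigma=\sigma^\alpha$,

$$V_i^\alpha(k,s^\Gamma)=\langle h_r^\sigma,k\sigma\rangle,\qquad U_i^\alpha(s^\Gamma)=\langle h_r^\sigma,f_r\sigma\rangle,\qquad z^\alpha(k)=z_{\tilde k}(\sigma).$$

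It follows that, for all $(\Gamma,i)\in G\times J$ and all deviations $k\in K$ for that role,

$$V_i^\alpha(k,s^\Gamma)\le z^\alpha(k)\,U_i^\alpha(s^\Gamma)+\frac1n,\qquad P^\alpha\big(s_i^\Gamma(\omega_i)\in Y\cap D_i\big)=0.\tag{3}$$

*Step 5: the limit.* Let $P$ be the limit of a convergent subnet of $(P^\alpha)$. It is a device.

Let $\Gamma'$ be any game, and let $\Gamma\in\mathcal G$ be equivalent to it. Under each $P^\alpha$, the profiles $s^\Gamma(\omega)$ and $s^\Gamma(\omega)\backslash b$ lie in $A^\circ$ with probability one. So (3) also holds with the utilities of $\Gamma'$.

Any given player, deviation and action eventually belong to the index, as does $\Gamma$. Each of $V_i$, $z$ and $U_i$ is the integral of a fixed bounded function on $\Omega^I$. Passing to the limit in (3) shows that $s^\Gamma$ is an equilibrium of $\Gamma'$ under $P$, and that it gives probability zero to each element of $D_i$. ∎

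### Proof of Corollary 1.2

Let $\mu$ be the distribution of an equilibrium from Theorem 1, and put $v_i=\int u_i\,d\mu$.

We use the Lebesgue decomposition and Bochner's approximate Radon–Nikodym theorem for finitely additive measures (Bhaskara Rao and Bhaskara Rao, 1983, Chapter 6). Each $\nu_j\in\Delta(A_j)$ splits as $\nu_j'+\nu_j''$, its absolutely continuous and singular parts with respect to $\mu_j$. Both parts are nonnegative and affine in $\nu_j$. Further, $\nu_j'$ is a limit in variation of measures $\rho_j\,d\mu_j$ with $\rho_j\ge0$ simple.

For a set $S$ of players, simple functions $\rho_j$ for $j\notin S$, and a bounded function $g$ on $A$, put

$$L_S(g)=\int\!\cdots\!\int\Big[\int g(b_S,a_{-S})\prod_{j\notin S}\rho_j(a_j)\,d\mu(a)\Big]\prod_{j\in S}d\nu_j''(b_j),$$

with the outer integrals taken in a fixed order of the players. This is multilinear in the $\rho_j$. By independence,

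$$|L_S(g)|\le\|g\|_\infty\prod_{j\notin S}\int|\rho_j|\,d\mu_j.$$

So $L_S$ extends by continuity from the measures $\rho_j\,d\mu_j$ to the measures $\nu_j'$. Define $\int g\,d\Pi(\nu)=\sum_SL_S(g)$. This functional is positive, and it is affine in each $\nu_j$. It gives a rectangle $\prod_jB_j$ the mass $\prod_j(\nu_j'(B_j)+\nu_j''(B_j))$. Also, $\Pi((\mu_j)_j)=\mu$.

At $(\nu_i,\mu_{-i})$, only $S=\emptyset$ and $S=\{i\}$ contribute. By Corollary 1.1(b), $L_\emptyset(u_i)=\nu_i'(A_i)v_i$. By Corollary 1.1(a), $L_{\{i\}}(u_i)\le\nu_i''(A_i)v_i$. The sum is at most $v_i$. ∎

### Proof of Theorem 2

(a) Let $\lambda=\aleph_0$ if $\Omega$ is finite, and let $\lambda=|\Omega|^+$ otherwise. Then $\lambda\le\kappa$. Each player names an ordinal below $\lambda$. The larger ordinal wins $1$ from the smaller, and ties pay $0$. Every strategy has bounded range in $\lambda$, so each player can get $1$ by a constant deviation. But the two payoffs sum to zero.

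(b) One of the players, say player 1, has $U_1(s)\le0$. Let seat 3 be empty, and let her play $1+\max\{s_2(\omega_1),s_2(\omega_3)\}$. She wins unless $s_2(\omega_2)$ strictly exceeds both $s_2(\omega_1)$ and $s_2(\omega_3)$. By exchangeability, that event has probability at most $1/3$. Her payoff is therefore at least $1/3$.

(c) Replace $s$ by $s+1$.

(d) We use two games in the spirit of Peleg (1969), indexed by $e\in\{0,1\}$. In game $e$, call player $n$ *active* if $n\equiv e\pmod2$. Inactive players have $u_n(a)=a_n$. For $n\ge0$, let $E_n$ be the event that there is a least $m>n$ with $a_m=0$, and that this $m$ is active. With $\theta_n=n/(n+1)$, active players have

$$u_n(a)=a_n\big(1_{E_n}(a)-\theta_n\big).$$

Suppose that $\mu^p$ is a KPS equilibrium of game $e$, and put $x_n=\mu^p(E_n)$. Inactive players have $p_n=1$. An active player receives $p_n(x_n-\theta_n)$, by independence. So $p_n<1$ implies $x_n\le\theta_n$, and $p_n>0$ implies $x_n\ge\theta_n$.

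For active $n$ we have $a_{n+1}=1$ almost surely. Hence, up to a null set, $E_n=\{a_{n+2}=0\}\cup E_{n+2}$. If $p_n<1$, then $x_{n+2}\le x_n\le\theta_n<\theta_{n+2}$. This forces $p_{n+2}=0$, so $x_n=1>\theta_n$, a contradiction. Thus $p=(1,1,\dots)$.

It follows that each $E_n$ agrees with $E_0$ up to a null set. So $\mu^p(E_0)\ge\theta_n$ for all active $n$, and $\mu^p(E_0)=1$.

Both games therefore require the same $p$. One requires the first zero to occur at an even position almost surely, and the other at an odd position. No single $\mu^p$ does both. ∎

### Proof of Lemma 4.2

Let $(\xi,\eta)$ be an equilibrium of the zero-sum game on $(0,\frac12)^2$ with payoff $\operatorname{sgn}(x-y)$. By Lemma 4.1, its payoff is zero.

Let $(s_1,s_2)$ be an equilibrium of the Sion–Wolfe game. Player 1 may deviate to $0$, $\xi(\omega_1)$ and $1$ with probabilities $\frac15,\frac15,\frac35$. Her payoff against an action $y$ is:

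| $y=0$ | $0<y<\frac12$ | $y=\frac12$ | $\frac12<y<1$ | $y=1$ |
|---|---|---|---|---|
| $\frac45$ | $\frac25+\frac15\operatorname{sgn}(\xi-y)$ | $\frac25$ | at least $\frac35$ | $\frac25$ |

In the auxiliary game, player 2 may play $s_2$ when it lies in $(0,\frac12)$ and redraw otherwise. So (1) gives

$$\int_{\{0<s_2(\omega_2)<1/2\}}\operatorname{sgn}\big(\xi(\omega_1)-s_2(\omega_2)\big)\,dP\ge0.$$

Player 1's deviation therefore pays at least $2/5$, and so $U_1(s)\ge2/5$.

Player 2 may deviate to $\eta(\omega_2)$, $\frac12$ and $1$ with probabilities $\frac15,\frac15,\frac35$. Player 1's payoff from an action $x$ is then:

| $x=0$ | $0<x<\frac12$ | $x=\frac12$ | $\frac12<x<1$ | $x=1$ |
|---|---|---|---|---|
| $\frac25$ | $\frac25+\frac15\operatorname{sgn}(x-\eta)$ | $\frac15$ | $-\frac15$ | $\frac25$ |

The same argument, applied to player 1 in the auxiliary game, gives $U_1(s)\le2/5$. ∎

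### Proof of Theorem 3

Every nonempty standard Borel space is the image of $[0,1]$ under a Borel map with a Borel right inverse. Strategies can be pushed forward by the map, and deviations lifted by its right inverse. For (a), it therefore suffices to treat games with $A_i=[0,1]$ and $|u_i|\le1$. There are $2^{\aleph_0}$ such games, so their roles can be given distinct names $c(r)\in[0,1]$.

Let $\Omega_0$ be the standard Borel space of nonempty finite lists of pairs in $[0,1]^2$. Let $f_r$ return the second entry of the first pair whose first entry is $c(r)$, or $0$ if there is none. This function is Borel. For finitely many roles, hypothesis 1 of Lemma 3.1 holds: draw $x_r$ independently from $q_r$, and list the pairs $(c(r),x_r)$.

The signal space is $\Omega=\Omega_0\times[0,1]$, which is Borel isomorphic to $[0,1]$. Let $\ell$ denote Lebesgue measure on the second factor. Player $i$ in game $\Gamma$ uses $f_{(\Gamma,i)}$, applied to the first component of her signal.

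An index $\alpha$ consists of a finite set of games, a finite set $K$ of Borel deviations, and an integer $n\ge1$. For each role $r=(\Gamma,i)$ in these games and each $\sigma\in C(\Omega_0)$, put

$$h_r^\sigma(b)=\int u_i(b,a_{-i})\,d\Big(\bigotimes_{j\ne i}f_{(\Gamma,j)}\sigma\Big)(a_{-i}).$$

This is Borel in $b$ and satisfies hypothesis 2. Let $K_r$ consist of the averaged kernels $\omega_0\mapsto\int k(\omega_0,t)\,d\ell(t)$, for $k\in K$.

Lemma 3.1 in the Borel setting gives a $\sigma^\alpha$ such that, by Fubini's theorem, the first inequality in (3) holds under $P^\alpha=(\sigma^\alpha\otimes\ell)^{\mathbb N}$. Let $P$ be the setwise limit of a subnet. Integrals of bounded Borel functions converge along that subnet, and (a) follows.

For (b), choose Borel maps $\varphi_i:[0,1]\to A_i$ that carry $\ell$ to $q_i$, and put $s_i(\omega_0,t)=\varphi_i(t)$. Under each $P^\alpha$, play has distribution $\bigotimes_iq_i$. No action pays more than $U_i(s)$ against $q_{-i}$, so Fubini's theorem gives (1) under each $P^\alpha$. Both statements pass to the limit. ∎
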